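# A short proof of the c-function expansion of the basic hypergeometric function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokman proved that the basic hypergeometric function of a root system is an explicit Weyl group sum of basic Harish-Chandra series. We give a short proof that covers the reduced, $\mathrm{GL}_m$ and nonreduced cases together. We pair both sides with symmetric Laurent polynomials in the spectral variable. This removes the theta functions and leaves two convergent power series, which agree on a lattice.

## 1. Introduction

**Known results.** The basic hypergeometric function $\mathcal E_+$ was introduced by Cherednik [C97] for reduced root systems and by Stokman [S03] for type $C^\vee C_n$. Its $c$-function expansion is due to Stokman [S14, Theorem 4.6 and Corollary 4.7]. His proof, the only one in full generality that I know of, has four parts.

1. The nonsymmetric version of $\mathcal E_+$ is turned into a solution of the bispectral quantum Knizhnik–Zamolodchikov (KZ) equations.
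2. The asymptotic theory of these equations [vMS, vM] supplies a basis of solutions. The Cherednik–Matsuo map then gives convergent Harish-Chandra series, and an expansion with unknown quasiconstant coefficients.
3. A uniform bound on the KZ transport matrices determines how the coefficients depend on the first variable.
4. The large-degree asymptotics of Macdonald polynomials [C09] determine the remaining factor.

Rank one was treated directly in [KS, CO]. Cherednik [C14] gives a nonsymmetric expansion for reduced root systems, with the proof outlined in higher rank. It also starts from an expansion with undetermined coefficients. The connection formulas of [S14b] show that the Weyl group sum is symmetric in the first variable, but, as noted in [S14], they do not reprove the expansion. In type $A$ the Harish-Chandra series themselves have a direct theory [NS].

**What is new.** The theorem is Stokman's; the new contribution is a proof that uses none of parts 1–4. It needs no basis of solutions, and it does not even use that $\mathcal E_+$ satisfies a difference equation. We quote only standard facts about symmetric Macdonald–Koornwinder polynomials, and the fact that the series defining $\mathcal E_+$ interpolates them. These are inputs of the original proof as well. Everything needed about Harish-Chandra series, including convergence and meromorphic continuation, is proved here from the scalar difference equations.

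**Borrowed ideas.** Unfolding a Weyl group sum against the weight $1/(c(z)c(z^{-1}))$ is a classical device; compare Rosenberg [R] and van Diejen [vD]. Extending an identity from a geometric progression is Ismail's argument [I]. The passage between polynomials and formal Harish-Chandra series, and its relation to Pieri rules, appears in [LS, C14, DK]. The vanishing of all but one term at a polynomial spectral point is used in [C14].

## 2. Statement

### Notation

Fix $0<q<1$. Let $R$ be an irreducible reduced root system in a Euclidean space $V$, which it need not span. It has simple roots $\alpha_1,\dots,\alpha_n$, highest short root $\theta$, root lattice $Q$, positive cone $Q_+$, and Weyl group $W$ with longest element $w_0$. Let $\rho$ be the *sum* of the positive roots, and let $\omega_1,\dots,\omega_n\in Q$ be positive multiples of the fundamental weights.

Let $\Lambda\supseteq Q$ be a full lattice in $V$ with $(\Lambda,\alpha^\vee)\subseteq\mathbb Z$ for all roots $\alpha$, and let $\Lambda^+$ be its dominant part. Write $\mu\le\lambda$ if $\lambda-\mu\in Q_+$. Put $T=\operatorname{Hom}(\Lambda,\mathbb C^*)$. Integrals are over the compact subtorus $T_u$, with normalized Haar measure. For $v\in V$ define $q^v\in T$ by $(q^v)^\lambda=q^{(v,\lambda)}$. Set

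$$m_\lambda(t)=\sum_{\nu\in W\lambda}t^\nu,\qquad \bar f(t)=f(t^{-1}),\qquad (\tau_\nu f)(t)=f(q^{-\nu}t).$$

The theta function $\vartheta(t)=\sum_{\lambda\in\Lambda}q^{|\lambda|^2/2}t^\lambda$ satisfies

$$\vartheta(q^{-\mu}t)=q^{-|\mu|^2/2}\,t^\mu\,\vartheta(t)\qquad(\mu\in\Lambda).\tag{1}$$

For $t,z\in T$ we use the coordinates

$$x_i=t^{-\alpha_i},\qquad y_i=z^{\alpha_i}.$$

We call $t$ *deep* if all $|x_i|$ are small enough, and $\mu\in\Lambda^+$ *deep* if all $(\mu,\alpha_i)$ are large enough. Let $\mathcal A$ be the algebra of power series in $y$ that converge absolutely for $|y_i|\le1$.

The parameter $k$ ranges over a cube $(0,1)^r$. It determines a function $c$ and a point $s\in T$, as follows.

*Reduced case, including $\mathrm{GL}_m$.* Here $(\Lambda,\alpha^\vee)=\mathbb Z$ for all $\alpha$, and $k=(k_\alpha)$ is $W$-invariant. With $q_\alpha=q^{|\alpha|^2/2}$,

$$c(z)=\prod_{\alpha>0}\frac{(k_\alpha^2z^{-\alpha};q_\alpha)_\infty}{(z^{-\alpha};q_\alpha)_\infty},\qquad s^\lambda=\prod_{\alpha>0}k_\alpha^{-(\lambda,\alpha^\vee)}.$$

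*Nonreduced case.* Here $R=B_n$ (with $B_1=A_1$) has short roots $\pm\epsilon_i$, $\Lambda=\mathbb Z^n$, and $k=(k_1,\dots,k_5)$. Put

$$(e_1,e_2,e_3,e_4)=(k_1k_2,\ -k_1/k_2,\ q^{1/2}k_3k_4,\ -q^{1/2}k_3/k_4),$$

$$c(z)=\prod_{\alpha>0\text{ long}}\frac{(k_5^2z^{-\alpha};q)_\infty}{(z^{-\alpha};q)_\infty}\prod_{i=1}^n\frac{\prod_{j=1}^4(e_j/z_i;q)_\infty}{(z_i^{-2};q)_\infty},\qquad s^{-\epsilon_i}=k_1k_3k_5^{2(n-i)}.$$

The first product is empty if $n=1$.

Let $k\mapsto\tilde k$ swap $k_2,k_3$, and let $k\mapsto k'$ swap $k_3,k_4$. In the reduced case both maps are the identity. Objects attached to $\tilde k$, $k'$ and $\tilde k'=(\tilde k)'$ carry the same decorations. Note that $\tilde s'=s'$. Put

$$s_\lambda=q^{-\lambda}s,\qquad \zeta=s/s',\qquad G(t)=\frac{c(t)}{c'(t)\,\vartheta(\zeta t)}.\tag{2}$$

Then $\tilde\zeta=\tilde s/s'$ and $\zeta\tilde s=\tilde\zeta s$. In the reduced case $G=1/\vartheta$. In the nonreduced case the triple product identity gives $G(t)=\prod_i(q,\,qt_i/e_4,\,q/(e_4t_i);q)_\infty^{-1}$. So $G$ is $W$-invariant, and it is finite and nonzero at positive real points.

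Finally, define the $W$-invariant weight $\Delta=1/(c\bar c)$ and the pairing

$$\langle f,g\rangle_k=\frac1{|W|}\int f\bar g\,\Delta .$$

Call $k$ *tame* if we are in the reduced case or if all $|e_j|<1$. For tame $k$ we have $1/\bar c\in\mathcal A$.

### Quoted results

For (P1)–(P3) see [M, §§4.4, 5.3], [LS], and [S11] for general $\Lambda$. These facts go back to Macdonald, Koornwinder, Cherednik, Noumi, van Diejen and Sahi.

**(P1) Operators.** For each $p=m_\omega$ there is an operator

$$D_p=\sum_\nu a_{p,\nu}(t)\,s^\nu\tau_\nu,\qquad \nu\in(\omega+Q)\cap\operatorname{conv}(W\omega).$$

Each $a_{p,\nu}$ is a Laurent polynomial in $k$ whose coefficients are rational functions of $x$, regular at $x=0$. Its value at $x=0$ is the coefficient of $t^\nu$ in $p$. The Macdonald–Koornwinder polynomials $P_\lambda\in m_\lambda+\sum_{\mu<\lambda}\mathbb Rm_\mu$, indexed by $\Lambda^+$, depend analytically on $k\in(0,1)^r$ and satisfy $D_pP_\lambda=p(s_\lambda)P_\lambda$. For $p=m_\theta$ the operator is

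$$D=m_\theta(s)+s^\theta\sum_{\alpha\in W\theta}A_\alpha(\tau_\alpha-1),\qquad A_\theta=\frac{c}{\tau_\theta c},\quad A_{w\theta}(t)=A_\theta(w^{-1}t).$$

**(P2) Orthogonality.** For tame $k$, the $P_\lambda$ are orthogonal for $\langle\,,\rangle_k$ and have nonzero norms.

**(P3) Evaluation and duality.** We have $P_\lambda(\tilde s)=\tilde s^\lambda\,\tilde c(s)/\tilde c(s_\lambda)>0$. The normalized polynomials $E_\lambda=P_\lambda/P_\lambda(\tilde s)$ satisfy $E_\lambda(\tilde s_\mu)=\tilde E_\mu(s_\lambda)$.

Write $\mathcal E(t,z)=\mathcal E_+(t,\gamma)$, where $z=(w_0\gamma)^{-1}$. From its construction in [C97, §§5, 7] and [S03, Theorem 6.15] we use only the following.

**(P4) The interpolating series.** There are constants $b_\nu$ such that

$$\mathcal E(t,z)=G(t)\tilde G(z)\sum_{\nu\in\Lambda^+}b_\nu P'_\nu(t)\tilde P'_\nu(z),$$

with the sum converging locally uniformly on $T\times T$, and $\mathcal E(\tilde s_\mu,z)=\tilde E_\mu(z)$ for $\mu\in\Lambda^+$.

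The values of the $b_\nu$ will not be needed. In the reduced case, the interpolation property restates Cherednik's Macdonald–Mehta formula for $\langle\vartheta P_\mu,P_\lambda\rangle_k$ [C97, Theorem 1.2].

### The theorem

The *Harish-Chandra series* is the formal solution $\Psi(t,z)=\sum_{\beta\in Q_+}\Gamma_\beta(z)t^{-\beta}$, with $\Gamma_0=1$, of

$$\sum_\nu a_{p,\nu}(t)\,z^\nu\,\Psi(q^{-\nu}t,z)=p(z)\Psi(t,z)\qquad\text{for all }p=m_\omega.\tag{3}$$

**Theorem.** *Let $k\in(0,1)^r$. The series $\Psi$ exists, is unique, converges for generic $z$ and deep $t$, and extends meromorphically to $T\times T$. Any function $\mathcal E$ satisfying* (P4) *is given by*

$$\mathcal E(t,z)=\sum_{w\in W}X(t,wz),\qquad X(t,z)=\frac{\vartheta(tz/s')\,\vartheta(\tilde\zeta s)}{\vartheta(\zeta t)\,\vartheta(\tilde\zeta z)}\;\frac{\tilde c(z)}{\tilde c(s)}\;\Psi(t,z).\tag{4}$$

Section 6 checks that (4) is exactly the expansion of [S14], in both of its normalizations.

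## 3. The Harish-Chandra series

Call $z$ *resonant* if $q^\beta z\in Wz$ for some $\beta\in Q_+\setminus\{0\}$. Write $\operatorname{ht}$ for height on $Q_+$.

**Lemma 1.**

(a) *Equation (3) has a unique solution. The $\Gamma_\beta$ are rational in $z$, regular at nonresonant points, and Laurent polynomials in $k$. If $s$ is nonresonant, then $\Psi(t,s)=1$.*

(b) *The dual equations hold:*

$$\sum_\nu\tilde a_{p,\nu}(z)\,t^\nu\,\tilde c(q^{-\nu}z)\Psi(t,q^{-\nu}z)=p(t)\,\tilde c(z)\Psi(t,z).$$

(c) *For compact $Z\subset T$ there are a Laurent polynomial $d\neq0$ and constants $A,B$ such that, on $Z$, each $d\,\Gamma_\beta$ is regular and $|d\,\Gamma_\beta|\le AB^{\operatorname{ht}\beta}$. This is uniform for $k$ in compact subsets of $(\mathbb C^*)^r$. One may take $d=1$ if $Z$ has no resonant point.*

(d) *$\Psi$ is a power series in $(x,y)$ that converges absolutely for $|x_i|\le\varepsilon$, $|y_i|\le1$. The number $\varepsilon>0$ is locally uniform in $k$.*

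(e) *$\Psi$ extends meromorphically to $T\times T$.*

*Proof.* (a) Expand $a_{p,\nu}=\sum_{\delta\in Q_+}a_{p,\nu,\delta}t^{-\delta}$. Then (3) reads

$$\bigl(p(z)-p(q^\beta z)\bigr)\Gamma_\beta=\sum_{0<\delta\le\beta}\ \sum_\nu a_{p,\nu,\delta}\,(q^{\beta-\delta}z)^\nu\,\Gamma_{\beta-\delta}.\tag{5}$$

Define $\Gamma_\beta$ by (5) with $p=m_\rho$. By (P1), $t^{-\lambda}P_\lambda(t)$ solves (3) at $z=s_\lambda$. For fixed $\beta>0$, the ratio $m_\rho(q^\beta s_\lambda)/m_\rho(s_\lambda)$ tends to $q^{(\rho,\beta)}\ne1$ as $\lambda$ goes deep. So, for each $\beta$ and all sufficiently deep $\lambda$,

$$\Gamma_\beta(s_\lambda)=\text{the coefficient of }t^{\lambda-\beta}\text{ in }P_\lambda.\tag{6}$$

These points $s_\lambda$ are Zariski dense in $T$, so (5) holds for every $p$.

Orbit sums separate $W$-orbits. Hence, at a nonresonant point and for each $\beta>0$, some $p$ makes the left factor in (5) nonzero. This gives regularity and uniqueness at that point. The last claim follows from $P_0=1$.

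(b) Evaluate $\tilde D_p\tilde E_\mu=p(\tilde s_\mu)\tilde E_\mu$ at $s_\lambda$, with $\lambda$ deep. By duality,

$$\sum_\nu\tilde a_{p,\nu}(s_\lambda)\,\tilde s^\nu E_{\lambda+\nu}(t)=p(t)E_\lambda(t)$$

at every $t=\tilde s_\mu$, and hence for all $t$. Insert the evaluation formula and (6). This gives each coefficient in $t$ of (b) at all sufficiently deep $z=s_\lambda$. After division by $\tilde c(z)$ these coefficients are rational in $z$, so (b) follows.

(c) Let $\ell=|W\theta|$ and $\|u\|=\max_{\alpha\in W\theta}|u^\alpha|$. The first $\ell$ power sums of $\ell$ complex numbers vanish together only at the origin. By compactness and homogeneity there is $\kappa>0$ with

$$\max_{1\le j\le\ell}\ |m_{j\theta}(u)|/\|u\|^j\ge\kappa\qquad(u\in T).$$

Also, $\|q^\beta z\|\to\infty$ as $\operatorname{ht}\beta\to\infty$, uniformly on $Z$. So there is $L$ such that, for each $z\in Z$ and $\operatorname{ht}\beta\ge L$, some $p=m_{j\theta}$ with $j\le\ell$ satisfies

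$$|p(z)-p(q^\beta z)|\ge\tfrac\kappa2\|q^\beta z\|^j.$$

For this $p$, every $\nu$ in (5) has $|(q^\beta z)^\nu|\le\|q^\beta z\|^j$. The numbers $a_{p,\nu,\delta}q^{-(\delta,\nu)}$ grow at most exponentially in $\operatorname{ht}\delta$. Therefore, for some constant $C$,

$$|\Gamma_\beta|\le\sum_{0<\delta\le\beta}C^{\operatorname{ht}\delta}\,|\Gamma_{\beta-\delta}|\qquad(\operatorname{ht}\beta\ge L).$$

Let $d$ clear the poles on $Z$ of the finitely many $\Gamma_\beta$ with $\operatorname{ht}\beta<L$. Choose $B$ with $\sum_{\delta>0}(C/B)^{\operatorname{ht}\delta}\le1$. Regularity and the bound follow by induction on height. The left factors in (5) do not involve $k$, so all choices are uniform as stated.

(d) Suppose all $|y_i|\le1$. Then $|z|=q^v$ with $v$ dominant, and $|v+\beta|>|v|$ for $\beta>0$. So $z$ is nonresonant.

Next, multiply (5), for $p=m_\rho$, by $z^\rho$. All its coefficients become polynomials in $y$, and the left factor has constant term $1-q^{-(\rho,\beta)}\ne0$. Thus $\Gamma_\beta$ is a rational function of $y$, regular at $y=0$ as well as on $0<|y_i|\le1$. Its Laurent expansion on $T_u$ therefore has no negative powers of the $y_i$.

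By the proof of (c), only finitely many $\beta$ cause resonance on a compact set. So $T_u$ has a compact nonresonant neighbourhood. Apply (c) there, followed by Cauchy's estimates.

(e) For $\lambda\in Q$ put $\psi_\lambda=z^\lambda\Psi(q^{-\lambda}t,z)$. Shifting (3) gives

$$\sum_\nu a_{p,\nu}(q^{-\mu}t)\,\psi_{\mu+\nu}=p(z)\psi_\mu .$$

For all but finitely many $\lambda\in Q$ there is $\omega\in\bigcup_iW\omega_i$ such that $\omega$ and $\lambda-2\omega$ lie in a common closed Weyl chamber. Take $p=m_\omega$ and $\mu=\lambda-\omega$. The coefficient of $\psi_\lambda$ is then nonzero. Every $\nu\neq\omega$ in $\operatorname{conv}(W\omega)$, including $\nu=0$, has $|\nu|\le|\omega|$ and $(\mu,\nu)<(\mu,\omega)$, so $|\mu+\nu|<|\lambda|$.

By induction on $|\lambda|$, the $\psi_\lambda$ span a finite-dimensional space over the rational functions of $(t,z)$. A linear dependence among the $\psi_{j\rho}$ gives, after a shift,

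$$\Psi(t,z)=\sum_{j=1}^Jr_j(t,z)\,\Psi(q^{-j\rho}t,z)$$

with rational $r_j$. Iterating moves any compact set of $t$ into the deep region, where (c) applies. $\square$

## 4. The expansion on the lattice

We use the following *unfolding* identity twice. If $g$ is $W$-invariant and the right side is integrable, then

$$\Bigl\langle\sum_{w}f\circ w,\ g\Bigr\rangle_k=\int f\bar g\,\Delta.\tag{7}$$

We also use that a continuous $W$-invariant function on $T_u$ vanishes if its integrals against all $\bar m_\lambda$ do.

**Proposition 2.** *For deep $\mu$,*

$$\sum_{w\in W}\tilde c(wz)\,(wz)^\mu\,\Psi(\tilde s_\mu,wz)=\tilde c(s)\,s^\mu\,\tilde E_\mu(z).$$

*Proof.* Choose a compact box in $(0,1)^r$ that contains the given parameter and whose interior meets the open set where $\tilde k$ is tame. Choose a connected, $W$-stable, relatively compact open set $U\subset T$ containing $T_u$ and the points $s$ for all $k$ in the box. Take $\mu$ so deep that the convergence given by Lemma 1(c), with $Z$ the closure of $U$, and by Lemma 1(d) holds at $t=\tilde s_\mu$ for all $k$ near the box.

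For generic $z\in T_u$, both sides are analytic in $k$. So we may assume that $\tilde k$ is tame. Discarding countably many hypersurfaces in $k$, we may also assume that no point of $Ws$ is resonant or is a zero of the denominator of $\tilde c$.

Put $f(z)=\tilde c(z)z^\mu\Psi(\tilde s_\mu,z)$ and $F=\sum_wf\circ w$. By Lemma 1(d), $\tilde\Delta f\in z^\mu\mathcal A$. Let $g=\tilde P_\lambda$, so that $\bar g\in z^{-\lambda}\mathbb C[y]$. By (7), $\langle F,g\rangle_{\tilde k}$ is the constant term of

$$\tilde\Delta f\bar g\in z^{\mu-\lambda}\mathcal A.$$

It vanishes unless $\lambda\ge\mu$.

Suppose $\lambda>\mu$. The function $\Delta A_\theta=1/\bigl(c(z^{-1})c(q^{-\theta}z)\bigr)$ is invariant under $z\mapsto q^\theta z^{-1}$. Hence $\Delta A_\alpha$ is invariant under $z\mapsto q^\alpha z^{-1}$. Also $\bar A_\alpha=A_{-\alpha}$, since $c(w_0z)=c(z^{-1})$. These two facts, applied to $\tilde k$, give

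$$\tilde\Delta\Bigl((\tilde Df)\,\bar g-f\,\overline{\tilde Dg}\Bigr)=\tilde s^\theta\sum_{\alpha\in W\theta}(\tau_\alpha-1)\Bigl[\tilde\Delta f\ \overline{\tilde A_\alpha\tau_\alpha g}\Bigr].$$

For $y$ near $0$, each bracket is a monomial times a power series in $y$. So the right side has constant term zero. In the same region, $\tilde Df=m_\theta(\tilde s_\mu)f$ by Lemma 1(b). Therefore

$$\bigl(m_\theta(\tilde s_\mu)-m_\theta(\tilde s_\lambda)\bigr)\langle F,g\rangle_{\tilde k}=0.$$

The first factor is negative. Indeed, write $\tilde s=q^{-v}$ with $v$ dominant. Then $\mu+v$ is a non-vertex point of $\operatorname{conv}W(\lambda+v)$, and $u\mapsto m_\theta(q^{-u})$ is $W$-invariant and strictly convex along the span of $R$.

Thus $F$ is orthogonal to every $\tilde P_\lambda$ with $\lambda\ne\mu$. By (P2), $F$ is a multiple of $\tilde E_\mu$ on $T_u$, and hence on $U$.

To find the multiple, set $z=s$. If $w\ne1$, then $w\alpha_i=-\alpha$ for some $i$ and some positive root $\alpha$, and $(ws)^{-\alpha}=s^{\alpha_i}$. This number is $k_\alpha^{-2}$ in the reduced case. In the nonreduced case it is $k_5^{-2}$ for long $\alpha$ and $\tilde e_1^{-1}$ for short $\alpha$. In each case $\tilde c(ws)=0$. Since $\Psi(t,s)=1$, we get $F(s)=\tilde c(s)s^\mu$. $\square$

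## 5. Proof of the theorem

We shall test (4) against symmetric polynomials in $z$. For tame parameters the $m_\lambda$ will do. The next lemma handles the remaining nonreduced parameters.

**Lemma 3.** *For every $k$ there are $\pi\in Q_+$ and a nonzero $W$-invariant Laurent polynomial $\Pi=\bar\Pi$, with $\Pi\Delta$ continuous on $T_u$, such that the following holds. If $\lambda\in\Lambda^+$, $g=\Pi m_\lambda$ and $\sigma=\lambda+\pi$, then*

$$\bar g/\bar c\in z^{-\sigma}\mathcal A,\qquad\text{and}\qquad\langle P_\nu,g\rangle_k=0\ \text{ unless }\nu\le\sigma.$$

*Proof.* For tame $k$ take $\Pi=1$, $\pi=0$ and use (P2). Otherwise choose $N$ with all $|q^Ne_j|<1$, and put

$$\Pi=\prod_{i,j}(e_jz_i;q)_N\,(e_j/z_i;q)_N,\qquad\pi=4N(\epsilon_1+\dots+\epsilon_n).$$

Multiplication by $\prod_{i,j}(e_jz_i;q)_N$ replaces $e_j$ by $q^Ne_j$ in $1/\bar c$, and multiplication by $\Pi$ does the same in $\Delta$. This gives the continuity and the first assertion.

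For the second, replace $k_1,k_3$ by $uk_1,uk_3$ with $0<u\le1$. This multiplies every $e_j$ by $u$, also in $\Pi$, and $\langle P_\nu,g\rangle_k$ is analytic in $u$. All exponents of $g$ are $\le\sigma$. So if $\nu\not\le\sigma$, the pairing vanishes for small $u$ by (P2), and hence at $u=1$. $\square$

*Proof of the theorem.* The assertions about $\Psi$ are in Lemma 1. Divide both sides of (4) by $G(t)\tilde G(z)$. By (P4), (2) and the $W$-invariance of $\tilde G$, they become

$$K(t,z)=\sum_\nu b_\nu P'_\nu(t)\tilde P'_\nu(z)$$

and

$$H(t,z)=\frac{\vartheta(\tilde\zeta s)}{\tilde c(s)}\,\frac{c'(t)}{c(t)}\sum_{w}\tilde c'(wz)\,\vartheta\bigl(t\,(wz)/s'\bigr)\,\Psi(t,wz).$$

Fix a polydisc $|x_i|<\varepsilon$ on which Lemma 1(d) holds and $c'/c$ is holomorphic.

**Step 1: $K$ and $H$ agree on the lattice.** By (1) and $\zeta\tilde s=\tilde\zeta s$, the theta quotient in $X(\tilde s_\mu,z)$ equals $(z/s)^\mu$. So Proposition 2 says that $\sum_wX(\tilde s_\mu,wz)=\tilde E_\mu(z)$. By (P4),

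$$K(\tilde s_\mu,\cdot)=H(\tilde s_\mu,\cdot)\qquad\text{for deep }\mu.$$

**Step 2: their pairings are power series.** Take $g$ and $\sigma$ from Lemma 3 for the parameter $\tilde k'$, and pair in the variable $z$. First,

$$t^{-\sigma}\langle K(t,\cdot),g\rangle_{\tilde k'}=\sum_{\nu\le\sigma}b_\nu\langle\tilde P'_\nu,g\rangle_{\tilde k'}\;t^{-\sigma}P'_\nu(t)$$

is a polynomial in $x$.

For $H$, Lemmas 1(d) and 3 give

$$\frac{\Psi(t,z)\,\bar g(z)}{\tilde c'(z^{-1})}=\sum_{\beta\in Q_+}u_\beta(x)\,z^{\beta-\sigma},$$

with the $u_\beta$ holomorphic and uniformly bounded on the polydisc. Unfold by (7) and integrate the theta series term by term:

$$t^{-\sigma}\langle H(t,\cdot),g\rangle_{\tilde k'}=\frac{\vartheta(\tilde\zeta s)}{\tilde c(s)}\,\frac{c'(t)}{c(t)}\sum_{\beta\in Q_+}q^{|\sigma-\beta|^2/2}\,(s')^{\beta-\sigma}\,u_\beta(x)\,t^{-\beta}.$$

Because of the Gaussian factor, this is holomorphic in $x$ on the whole polydisc.

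**Step 3: the identity theorem.** By Step 2, $t^{-\sigma}\langle(K-H)(t,\cdot),g\rangle_{\tilde k'}$ is holomorphic in $x$ on the polydisc. By Step 1, it vanishes at $t=\tilde s_\mu$ whenever $\mu=\sum_in_i\omega_i$ with all integers $n_i$ large. In the coordinates $x$, these points form a product of $n$ geometric sequences tending to $0$. The one-variable identity theorem, applied in each coordinate, shows that the function is zero.

This holds for every $g=\Pi m_\lambda$. So, for fixed deep $t$, the continuous $W$-invariant function $(K-H)\Pi\tilde\Delta'$ vanishes on $T_u$. Hence $K=H$ for deep $t$ and generic $z\in T_u$. Both are meromorphic, so $K=H$ on $T\times T$. $\square$

No genericity of $k$ is assumed in the theorem. Moreover, for deep $t$ and generic $z\in T_u$, the right side of (4) is analytic in $k$ by Lemma 1(c). So (4) also holds at any parameter where $\mathcal E_+$ is defined as a limit from generic parameters.

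## 6. The two normalizations of [S14]

It remains to translate notation. Our $\tilde k,\ k',\ s,\ \tilde s,\ G$ are $k^d,\ k^\tau,\ \gamma_0,\ \gamma_{0,d},\ G_{k^\tau,q}$ in [S14]. Our $(k_1,\dots,k_4)$ is $(k_\theta,k_{2\theta},k_0,k_{2a_0})$, so that

$$\zeta=(k_0^{-1}k_{2a_0})^{\rho_s^\vee},\qquad\tilde\zeta=(k_{2a_0}k_{2\theta}^{-1})^{\rho_s^\vee}.$$

The involution $\gamma\mapsto z=\gamma^*=(w_0\gamma)^{-1}$ normalizes $W$, preserves $\vartheta$ and $\tilde c$, and fixes $s,\tilde s,s'$.

**Monic form.** The prefactor $\widehat{\mathcal W}(t,\gamma)=\vartheta(tz/s')/\vartheta(\zeta t)$ satisfies $\tau_\nu\widehat{\mathcal W}=(z/s)^\nu\widehat{\mathcal W}$ in the variable $t$. So (3) is the eigenvalue equation for $\widehat{\mathcal W}\Psi$. By uniqueness, the monic Harish-Chandra series with base point $\eta$ is

$$\widehat\Phi_\eta(t,\gamma)=\frac{\widehat{\mathcal W}(t,\gamma)}{\widehat{\mathcal W}(\eta\tilde s,\gamma)}\,\Psi(t,z),\qquad\text{where}\quad \widehat{\mathcal W}(\eta\tilde s,\gamma)=\frac{\vartheta(\eta^*\tilde\zeta\gamma)}{\vartheta(\eta^*\tilde\zeta s)}.$$

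Put $\widehat c_\eta(\gamma)=\tilde c(\gamma)\,\vartheta(\eta^*\tilde\zeta\gamma)/\vartheta(\tilde\zeta\gamma)$. Then $X=\widehat c_\eta(\gamma)\widehat\Phi_\eta/\widehat c_\eta(s)$, and (4) becomes

$$\mathcal E_+(t,\gamma)=\widehat c_\eta(\gamma_0)^{-1}\sum_{w\in W}\widehat c_\eta(w\gamma)\,\widehat\Phi_\eta(t,w\gamma).$$

This is [S14, Corollary 4.7].

**Self-dual form.** Let $S(z)$ be obtained from $\tilde c(z)$ by replacing each factor $(u;b)_\infty$ by $(b/u;b)_\infty$. It is a power series in $y$ with constant term $1$, denoted $\mathcal S_{k^d,q}/\mathcal L_q$ in [S14]. Let $\kappa_0$ be the normalizing constant $\sum_wk_w^2$ used there. Put

$$\mathcal W=\frac{\vartheta(tz)}{\vartheta(st)\,\vartheta(z/\tilde s)},\qquad\Phi=\frac{\mathcal W\,\Psi}{\kappa_0S(z)},$$

$$\mathfrak c=\frac{\vartheta(tz/s')\,\vartheta(\tilde\zeta s)}{\mathcal W\,\vartheta(\zeta t)\,\vartheta(\tilde\zeta z)}\cdot\frac{\kappa_0S(z)\,\tilde c(z)}{\tilde c(s)}.$$

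The two factors of $\mathfrak c$ are the functions $\mathfrak c^\vartheta$ and $\mathfrak c^\theta$ of [S14]. Since $X=\mathfrak c\,\Phi$, formula (4) becomes

$$\mathcal E_+(t,\gamma)=\sum_{w\in W}\mathfrak c(t,w\gamma)\,\Phi(t,w\gamma).$$

This is [S14, Theorem 4.6], once we check that $\Phi$ is the series used there. That series is a solution of $D_p^t\Phi=p(z)\Phi$ and $\tilde D_p^z\Phi=p(t)\Phi$ for which $\Phi/\mathcal W$ is a power series in $(x,y)$ with constant term $1/\kappa_0$.

Our $\Phi$ has this form by Lemma 1(d). The function $X$ solves both systems, by (3) and Lemma 1(b). The coefficient $\mathfrak c$ is $q^\Lambda$-periodic in $t$ by (1). It is also periodic in $z$, because $\tau_\lambda$ multiplies its two factors by $\tilde s^{-2\lambda}$ and $\tilde s^{2\lambda}$. So $\Phi$ solves both systems.

Finally, by (5), any other solution of this form is $\phi\,\Phi$, where $\phi$ is a power series in $y$ with constant term $1$. The coefficient of $t^\rho$ in the second system for $p=m_\rho$, divided by $\mathcal W$, gives $\tau_\rho\phi=\phi$. Hence $\phi=1$.
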